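# SHARP GLOBAL ZARANKIEWICZ BOUNDS IN ORDERED ABELIAN GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eleftheriou and Papadopoulos showed that a $K_{k,\dots,k}$-free $r$-ary relation definable in a model of Presburger arithmetic, or in $\langle\mathbb R,<,+,\mathbb Z\rangle$, has $O(n^{r-1})$ edges on any $n$ vertices. We prove the bound $O(kn^{r-1})$ in *every* ordered abelian group, with a constant depending only on the defining formula. The dependence on $k$ is optimal. The same bound holds in $\langle\mathbb R,<,+,P\rangle$ for every additive subgroup $P$, and for semilinear relations in valued vector spaces.

We also prove two converses. Every proper expansion of $\langle\mathbb Z,<,+\rangle$ violates the linear bound, and we determine all expansions of $\langle\mathbb R,<,+\rangle$ by closed sets that satisfy it.

## 1. Introduction

Zarankiewicz's problem concerns the number of edges that a hypergraph can have without containing a large complete sub-hypergraph. When the hypergraph is induced on a finite set by a definable relation $E$, the problem has two forms. The *local* form excludes complete sub-hypergraphs from the finite hypergraph only, and the *global* form excludes them from all of $E$. Basit, Chernikov, Starchenko, Tao and Tran [2] found that the global form detects linearity of o-minimal structures. Eleftheriou and Papadopoulos [6] took it beyond o-minimality and asked what happens in arbitrary ordered abelian groups. We answer this question, and show how far their settings over $\mathbb Z$ and $\mathbb R$ can be expanded.

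Our terminology is based on [6]. Let $E\subseteq A_1\times\dots\times A_r$. A *grid* is a product $B=B_1\times\dots\times B_r$ with $B_i\subseteq A_i$, and an *$n$-grid* is one with all $|B_i|=n$. We write $p_i$ for the projection that forgets the $i$-th factor. For finite $B$, put $\delta(B)=\sum_i\prod_{j\ne i}|B_j|$.

**Definition 1.1.** For positive integers $k_i$, the relation $E$ is *$(k_1,\dots,k_r)$-free* if it contains no grid with $|B_i|=k_i$ for all $i$. If all $k_i=k$, we say *$k$-free*.

1. $Zar(E)$ is the statement from [6]: if $E$ is $k$-free for some $k$, then there is $\alpha$ with $|E\cap B|\le\alpha\delta(B)$ for all finite grids $B$.
2. $Zar^\sharp_C(E)$ states that for all $k_1,\dots,k_r$ such that $E$ is $(k_1,\dots,k_r)$-free, and all finite grids $B$,
$$|E\cap B|\le C\sum_{i=1}^r(k_i-1)\prod_{j\ne i}|B_j|.$$
3. For a family $\mathcal E$, $Zar^\sharp(\mathcal E)$ states that there is one $C$ with $Zar_C^\sharp(E)$ for all $E\in\mathcal E$.

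Throughout, 'definable' allows parameters. A subset of $\mathbb R^n$ is *semilinear* if it is a Boolean combination of affine half-spaces. A subset of $\mathbb Z^n$ is *Presburger* if it is definable in $\langle\mathbb Z,<,+\rangle$.

### 1.1. Earlier results

We start from two facts.

**Fact 1.2** ([2, Corollary 5.11] with [15]; see [6, Fact 1.3]). *An o-minimal expansion of $\langle\mathbb R,<,+\rangle$ satisfies $Zar(E)$ for all binary definable $E$ if and only if all its definable sets are semilinear.*

**Fact 1.3** ([6, Theorems B and C, Corollary 5.24]). *$Zar(E)$ holds when $E$ is definable in a model of Presburger arithmetic, in $\langle\mathbb R,<,+,\mathbb Z\rangle$, or in a finite lexicographic sum of copies of $\mathbb R$ and $\mathbb Z$.*

The paper [6] also treats semibounded and stable structures, which we do not pursue. On the stable side, Chernikov and Starchenko [3] have since given local linear bounds for graphs definable in one-based theories. For local almost-linear bounds in unstable settings, see [9, 19, 21]. Gou, Mittal, Tran and Yang [10] prove the local bound $O(n^{r-1}(\log n)^c)$ for semilinear relations in valued vector spaces. Local linear bounds are false in both the ordered and the valued case [2, 10], so the global problem needs a different argument there.

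### 1.2. Zarankiewicz for ordered abelian groups

Our main theorem makes no assumption on the group.

**Theorem A** (4.6). *For every formula $\varphi(x_1,\dots,x_r;y)$ in the language of ordered groups, where the $x_i$ and $y$ are tuples, there is $C$ with the following property. For every ordered abelian group $G$ and every tuple $b$ from $G$, the relation $E=\varphi(G;b)$ satisfies $Zar^\sharp_C(E)$. In particular, if $E$ is $k$-free, then*
$$|E\cap B|\le C(k-1)\delta(B)\quad\text{for every finite grid }B.$$

This answers [6, Question 9.5(b)], attributed there to Vicaria.

*Remark* 1.4. The dependence on $k$ is optimal already in $\mathbb Z$. The relations
$$E_k=\{x\in\mathbb Z^r:0<x_r-x_1-\dots-x_{r-1}<k\}$$
form a definable family. Each $E_k$ is $k$-free and has $(k-1)n^{r-1}$ points in $[n]^{r-1}\times[rn]$ for $n\ge k$. Thus Theorem A also answers [6, Question 9.4], on uniformity in Presburger families, with the best possible growth in $k$.

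### 1.3. Abstract Zarankiewicz

Theorem A comes from a combinatorial statement about abelian groups. In Section 2.3 we define *max-cells*, which are cut out by inequalities, coset conditions and comparisons of valuations. Any number of unrelated orders, subgroups and valuations may occur together. A set has *complexity at most $(\rho,s)$* if it is a union of at most $\rho$ affine images of max-cells, each defined using at most $s$ basic maps.

**Theorem B** (3.5). *Let $A_1,\dots,A_r$ be abelian groups, let $E\subseteq\prod_iA_i$ have complexity at most $(\rho,s)$, and put*
$$C=\rho\,(5(r+s))^{5s}.$$
*If $E$ is $(k_1,\dots,k_r)$-free, then $E=E_1\cup\dots\cup E_r$, where every fibre of $p_i$ on $E_i$ has at most $C(k_i-1)$ elements. In particular, $Zar_C^\sharp(E)$ holds.*

**Theorem C** (Section 4.3). *$Zar^\sharp(\mathcal E)$ holds for every definable family in a structure elementarily equivalent to one of the following:*

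1. *the expansion $\mathcal R_c$ of $\langle\mathbb R,<,+,c\mathbb Z\rangle$ by all bounded semilinear sets, where $c>0$;*
2. *$\langle\mathbb R,<,+,P\rangle$, for any additive subgroup $P$;*
3. *an ordered abelian group expanded by all its externally definable sets, which include its convex subgroups.*

*It also holds, in any valued vector space, for a family given by Boolean combinations of boundedly many comparisons $v(f(x))\le v(g(x))$ with $f,g$ affine.*

This settles [6, Question 9.5(e)] and the example $P=\mathbb Z[\frac12]$ in part (c) of that question. Regarding part (a), the last clause covers all definable families in $\mathbb Q_p$ and $\mathbb C_p$, viewed as one-sorted valued vector spaces over themselves, by the quantifier elimination in [10, Section 2].

### 1.4. Converse Zarankiewicz

In [6, Question 9.8] it is asked whether linear bounds hold in every expansion of $\langle\mathbb Z,<,+\rangle$ that does not define multiplication. The relation $y-x\in2^{\mathbb N}$ is an easy counterexample. We show that *every* proper expansion contains a similar one.

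**Theorem D** (Section 5.3). *For an expansion of $\langle\mathbb Z,<,+\rangle$, the following are equivalent:*

1. *Every definable set is Presburger.*
2. *$Zar^\sharp(\mathcal E)$ holds for every definable family $\mathcal E$.*
3. *$Zar(E)$ holds for every binary definable $E$.*
4. *Every binary definable $E$ that is $k$-free for some $k$ has $o(n\log n)$ edges on $n$-grids.*

Over the reals, we replace the o-minimality assumption in Fact 1.2 by a much weaker one.

**Theorem E** (Section 5.3). *For an expansion of $\langle\mathbb R,<,+\rangle$ by closed subsets of the spaces $\mathbb R^n$, the following are equivalent:*

1. *Either every definable set is semilinear, or there is $c>0$ such that every definable set is definable in $\mathcal R_c$.*
2. *$Zar^\sharp(\mathcal E)$ holds for every definable family $\mathcal E$.*
3. *$Zar(E)$ holds for every binary definable $E$.*

Closedness cannot be dropped, by Theorem C with $P=\mathbb Q$. The proof of Theorem E uses a theorem from a preprint of Fujita [8], on which none of our other results depends. Theorems D and E parallel the classifications of strongly dependent expansions by Dolich and Goodrick [5] and Walsberg [20].

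**On the methods.** In [6], a cell is compared with the group it generates, its *shell*. We work with a finite subset $X$ of $E$, and show that a positive proportion of $X$ has a *truncated* shell that can be translated into $E$. One step uses the random character argument for sum-free sets of Erdős [7] and Alon and Kleitman [1]. For Theorem A we add the quantifier eliminations of Cluckers and Halupczok [4] and Simon [18]. For the converses, we extract lacunary sets from successive best approximations. The use of best approximations to a point from a definable enumeration is taken from work such as that of Hieronymi and Tychonievich [12].

**Structure of the paper.** Section 2 reduces the Zarankiewicz statements to a property of truncated shells, and Section 3 proves that property for max-cells. Section 4 decomposes definable sets into max-cells. Section 5 proves the converses, and Section 6 lists two questions.

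## 2. Preliminaries and first results

### 2.1. Notation and terminology

All groups are abelian, all orders are total, and $[n]=\{1,\dots,n\}$. An *affine map* is a homomorphism plus a constant. A *coset* is a coset of a subgroup, or the empty set. Thus affine preimages of cosets are cosets.

A *valuation* on a group $N$ is a map $v$ from $N$ to an ordered set such that
$$v(a-b)\le\max\{v(a),v(b)\}.$$
This reverses the order customary for valued fields, and permits constant maps. The sets $\{v\le\gamma\}$ and $\{v<\gamma\}$ are subgroups or empty, and $v(b)<v(a)$ implies $v(a+b)=v(a)$. A non-decreasing function of a valuation is a valuation.

### 2.2. Truncated shells

**Definition 2.1.** For a subset $Y$ of a group $A$ and $m\ge1$, let
$$Sh_m(Y)=\Big\{\sum_{i=1}^m(y_i-y_i'):y_i,y_i'\in Y\Big\}\cup\{0\}.$$
A set $E\subseteq A$ is *$(m,C)$-absorbing* if for every non-empty finite $X\subseteq E$ there are $Y\subseteq X$ and $w\in A$ with
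$$|Y|\ge|X|/C\quad\text{and}\quad w+Sh_m(Y)\subseteq E.$$

**Lemma 2.2.** *An affine image of an $(m,C)$-absorbing set is $(m,C)$-absorbing. A union of $\rho$ such sets is $(m,\rho C)$-absorbing.*

*Proof.* For an affine map $t$, choose one preimage in the given set for each point of $X$, and use $t(w+Sh_m(Y))=t(w)+Sh_m(t(Y))$. For a union, one of the sets contains at least $|X|/\rho$ points of $X$. □

**Proposition 2.3.** *Let $E\subseteq A_1\times\dots\times A_r$ be $(r,C)$-absorbing, with $C\in\mathbb N$, and $(k_1,\dots,k_r)$-free. Then $E=E_1\cup\dots\cup E_r$, where every fibre of $p_i$ on $E_i$ has at most $C(k_i-1)$ elements.*

*Proof.* Let $X\subseteq E$ be finite and non-empty, and take $Y,w$ as in Definition 2.1. Suppose that for every $i$ there is a $k_i$-element set $F_i\subseteq Y$ on which $p_i$ is constant. Pick $y_i\in F_i$. Then $F_i-y_i$ is supported in the $i$-th factor, so
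$$w+(F_1-y_1)+\dots+(F_r-y_r)\subseteq E\tag{1}$$
is a grid with sides of sizes $k_1,\dots,k_r$, a contradiction. Hence $|Y|\le(k_i-1)|p_i(X)|$ for some $i$, and
$$|X|\le C\sum_i(k_i-1)|p_i(X)|.\tag{2}$$

Attach to each $x\in E$ the finite set
$$\{(i,p_i(x),j):i\in[r],\ j\in[C(k_i-1)]\}.$$
Inequality (2) is Hall's condition for these sets. By Hall's theorem, valid for arbitrary families of finite sets, they have distinct representatives. Let $E_i$ consist of the points whose representative begins with $i$. □

*Remark* 2.4. If $X=E\cap B$, the grid (1) is a translate of a subgrid of $B$. To bound $|E\cap B|$ it is therefore enough to exclude such translates from $E$. So our upper bounds also hold relative to any class of grids closed under translates and subgrids, such as the $m$-distant and $\mathbb Z$-distant grids of [6].

### 2.3. Max-cells

**Definition 2.5.** Let $v$ be a valuation on $N$. A set $P\subseteq N$ is a *$v$-coset* if:

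- for each value $\gamma$ there is a coset $K_\gamma$ with $P\cap v^{-1}(\gamma)=K_\gamma\cap v^{-1}(\gamma)$;
- whenever $a\in P$ and $v(b)<v(a)$, we have $a+b\in P$.

The second condition then holds for $N\setminus P$ too. Every coset is a $v$-coset for constant $v$.

**Definition 2.6.** A *basic map* on $A$ is a composite $g\circ t$, where $t:A\to N$ is affine and $g$ is one of the following:

- (B1) the sign map $N\to\{-1,0,1\}$ of an ordered group $N$;
- (B2) a valuation on $N$;
- (B3) the indicator function of a $v$-coset in $N$.

A subset of a product of ordered sets is *max-closed* if it is closed under the coordinatewise maximum of two elements. A *max-cell of complexity $s\geq1$* is a set
$$\{x\in A:(f_1(x),\dots,f_s(x))\in D\},$$
where the $f_i$ are basic maps and $D$ is max-closed. A set has *complexity at most $(\rho,s)$* if it is a union of at most $\rho$ affine images of max-cells of complexity at most $s$.

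Any condition on the value of a single basic map defines a max-cell. Finite intersections of max-cells are max-cells, and their complexities add.

## 3. Abstract Zarankiewicz

We first arrange a positive proportion of any finite set into layers for a single basic map. We then find one translation that suits the layers of several maps at once.

### 3.1. Layerings

**Definition 3.1.** Let $f$ be a basic map on $A$, let $X\subseteq A$ be finite, and let $L\ge1$ be an integer. An *$L$-layering of $X$ for $f$* is a map $h:X\to\mathbb N$ such that, for all $x,x'\in X$:

- (L1) $h(x)\le h(x')$ implies $f(x)\le f(x')$;
- (L2) $f$ is constant on $x+Sh_L(\{y\in X:h(y)=h(x)\})$;
- (L3) $f$ is constant on $x+Sh_L(\{y\in X:h(y)<h(x)\})$.

The fibres of $h$ are the *layers*. The restriction of a layering to a subset is a layering.

**Lemma 3.2.** *If a finite set $X\subseteq A$ is disjoint from a coset $K$, then there is $Z\subseteq X$ with $|Z|\ge|X|/(9L)$ such that $Z+Sh_L(Z)$ is disjoint from $K$.*

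*Proof.* We may assume $K=a+H$ is non-empty. Choose a character $\chi:A/H\to\mathbb R/\mathbb Z$ according to Haar measure on the dual of the discrete group $A/H$. For $x\in X$, the value $\chi(x-a)$ is uniformly distributed on a non-trivial closed subgroup of $\mathbb R/\mathbb Z$. It therefore lies in $[\frac14,\frac34]$ with probability at least $\frac13$. Fix $\chi$ for which this happens for at least a third of $X$.

Divide $[\frac14,\frac34]$ into $3L$ intervals of length $1/(6L)$. One of them receives a set $Z$ of at least $|X|/(9L)$ points. For $z\in Z+Sh_L(Z)$ we have $\chi(z-a)\in[\frac1{12},\frac{11}{12}]$, so $z\notin K$. □

**Lemma 3.3.** *Let $f$ be a basic map on $A$. Every finite $X\subseteq A$ has a subset of size at least $|X|/(162L^2)$ with an $L$-layering for $f$.*

*Proof.* Write $f=g\circ t$ as in Definition 2.6.

**Case (B1).** Keep at least a third of $X$, on which $f$ is constant. If $t$ vanishes there, use one layer. Otherwise we may assume by symmetry that $t>0$ there. We compute in the divisible hull of $N$.

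Partition the remaining points successively into blocks
$$X_u=\{x:a_u\le t(x)<(1+1/L)a_u\},$$
where $a_u$ is the least value of $t$ on the points not yet covered. Then $a_{u+1}\ge(1+1/L)a_u$, so $a_{u+L^2}\ge La_u$. Keep the blocks in one residue class of $u$ modulo $L^2+1$, choosing the class with most points. Take these blocks as layers, in increasing order.

The values of $t$ on the kept blocks before $X_u$ lie in $(0,a_u/L)$. So two values from those blocks differ by less than $a_u/L$, as do two values from $X_u$. Adding $L$ such differences to $t(x)\ge a_u$ leaves it positive. This proves (L2) and (L3), and (L1) is trivial. We have lost a factor of at most $3(L^2+1)$.

**Case (B2).** Here $f=v\circ t$. The set $X_\gamma=X\cap f^{-1}(\gamma)$ lies in the coset $\{f\le\gamma\}$ and avoids the coset $\{f<\gamma\}$. Lemma 3.2 gives $Z_\gamma\subseteq X_\gamma$, of size at least $|X_\gamma|/(9L)$, with $f=\gamma$ on $Z_\gamma+Sh_L(Z_\gamma)$. Take the $Z_\gamma$ as layers, ordered by $\gamma$. Then (L1) and (L2) hold. For $z$ in the set displayed in (L3),
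$$t(z)=t(x)\quad\text{or}\quad v(t(z)-t(x))<v(t(x)),\tag{3}$$
which gives (L3).

**Case (B3).** Keep at least half of $X$, on which $f$ is constant, and apply the previous construction to $v\circ t$. Each layer $Z_\gamma$ is now contained in, or disjoint from, the coset $t^{-1}(K_\gamma)$. After shrinking it by a further factor of at most $9L$, the same is true of $Z_\gamma+Sh_L(Z_\gamma)$, by Lemma 3.2. Since $v\circ t=\gamma$ on that set, (L2) holds for $f$. Condition (L3) follows from (3) and Definition 2.5, and (L1) is trivial. The total loss is at most $2(9L)^2$. □

### 3.2. Proof of Theorem B

**Lemma 3.4** (Key Lemma). *A max-cell of complexity $s$ is $\big(m,(5(m+s))^{5s}\big)$-absorbing for every $m\geq1$.*

*Proof.* Write the cell as $E=f^{-1}(D)$, with $f=(f_1,\dots,f_s)$. Let $X\subseteq E$ be finite and non-empty. Put $L=m+s$ and $\eta=1/(4s^3)$.

Applying Lemma 3.3 $s$ times, pass to a subset with an $L$-layering $h_i$ for each $f_i$. As long as some non-constant $h_i$ has a layer containing at least an $\eta$-fraction of the current set, replace the set by that layer. Each replacement makes another $h_i$ constant, so there are at most $s$ of them. We reach a set $X'$ of size
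$$n\ge|X|/(648s^3L^2)^s.$$
Let $J$ be the set of $i$ for which $h_i$ is non-constant on $X'$. For $i\in J$, all layers of $h_i$ in $X'$ have fewer than $\eta n$ points.

If $J=\emptyset$, take $Y=X'$ and any $w\in Y$. By (L2), $w+Sh_m(Y)\subseteq E$.

Suppose $J\ne\emptyset$. For $i\in J$, form $T_i$ by taking layers of $h_i$ from the top down until at least $s^2\eta n$ points have been taken. Then
$$s^2\eta n\le|T_i|<(s^2+1)\eta n\le n/(2s).$$
Thus $Y=X'\setminus\bigcup_{i\in J}T_i$ has at least $n/2$ points.

Choose $x_j\in T_j$, for $j\in J$, so that no two chosen points share a layer of any $h_i$ with $i\in J$. This can be done one point at a time: at each step at most $s(s-1)$ layers are forbidden, and together they have fewer than $s^2\eta n$ points. Fix $y\in Y$ and put
$$w=y+\sum_{j\in J}(x_j-y).$$

**Claim.** *For every $z\in w+Sh_m(Y)$ and $i\in[s]$, we have $f_i(z)=\max_{j\in J}f_i(x_j)$.*

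*Proof of Claim.* For every $l\in J$ we can write $w=x_l+\sum_{j\ne l}(x_j-y)$. Hence
$$z\in x_l+Sh_L(Y_l),\qquad\text{where }Y_l=Y\cup\{x_j:j\ne l\}.$$
If $i\notin J$, all these points $x_j$ and all of $Y$ lie in one layer of $h_i$, and (L1) and (L2) give the claim. If $i\in J$, choose $l$ maximising $h_i(x_l)$. Since $h_i(x_l)\ge h_i(x_i)$, we have $x_l\in T_i$. So every point of $Y_l$ lies in a strictly lower layer than $x_l$. By (L3), $f_i(z)=f_i(x_l)$, and by (L1) this is the maximum. □

Each $f(x_j)$ lies in the max-closed set $D$, so the claim gives $w+Sh_m(Y)\subseteq E$. Finally, $2(648s^3L^2)^s\le(5L)^{5s}$. □

**Corollary 3.5.** *Theorem B holds.*

*Proof.* By Lemmas 3.4 and 2.2, $E$ is $(r,C)$-absorbing. Proposition 2.3 gives the sets $E_i$, and $|E_i\cap B|\le C(k_i-1)\prod_{j\ne i}|B_j|$ for every finite grid $B$. □

## 4. Zarankiewicz for ordered abelian groups

### 4.1. Structure of definable sets

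Let $G$ be an ordered abelian group and $n\ge0$. For $a\notin nG$, let $\sigma_n(a)$ be the largest convex subgroup $H$ with $a\notin H+nG$. For $a\in nG$, let $\sigma_n(a)=-\infty$. Order the convex subgroups by inclusion, above $-\infty$. For every convex subgroup $H$,
$$\sigma_n(a)<H\iff a\in H+nG.\tag{4}$$
As $H+nG$ is a subgroup, $\sigma_n$ is a valuation.

Write $H^{[n]}=\bigcap_{H'\supsetneq H}(H'+nG)$, with $H'$ ranging over convex subgroups. If $G/H$ has a least positive element, let $1_H\in G$ represent it.

**Fact 4.1** ([4, Definition 1.12 and Theorem 1.13]). *Modulo the theory of ordered abelian groups, every formula is equivalent to one without quantifiers over the main sort $G$, in a language with the following symbols.*

1. *On $G$: the symbols $0,+,-,<$, and congruence modulo $nG$ for $n\geq1$.*
2. *Auxiliary sorts, each of whose elements $\alpha$ names a convex subgroup $G_\alpha$. They carry unary predicates and the relations $G_\alpha\subseteq G_\beta$. For each prime $p$ they include two sets $\mathcal S_p,\mathcal T_p$ of convex subgroups.*
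3. *Maps $\mathfrak s_q:G\to\mathcal S_p$, for $q$ a power of $p$, and $\mathfrak t_p:G\to\mathcal T_p$, given by*
$$\mathfrak s_q(a)=\max\{\sigma_q(a),\{0\}\},\qquad \mathfrak t_p(a)=\{0\}\cup\bigcup\{H\in\mathcal S_p:a\notin H\}.$$
4. *Predicates on $G$ for the sets*
$$P_{n,k}=\bigcup_H(k1_H+H+nG),\qquad D_{q,q'}=\bigcup_{H\in\mathcal S_p}\big((H^{[q']}+qG)\setminus(H+qG)\big).$$
*In the first, $n\ge0$, $k\in\mathbb Z\setminus n\mathbb Z$, and $H$ ranges over the convex subgroups for which $1_H$ exists. In the second, $q\le q'$ are powers of $p$.*

In [4], the predicates $P_{n,k}$ are written $x=_\bullet k_\bullet$ for $n=0$ and $x\equiv_{n,\bullet}k_\bullet$ for $n>0$.

**Lemma 4.2.** *The maps $\mathfrak s_q$ and $\mathfrak t_p$ are valuations. The set $P_{n,k}$ is a $\sigma_n$-coset, and $D_{q,q'}$ is a $\sigma_q$-coset.*

*Proof.* The two maps are non-decreasing functions of $\sigma_q$ and $\sigma_0$, respectively.

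Let $a\in k1_H+H+nG$. The multiples of the least positive element form a convex subgroup of $G/H$, and $k\notin n\mathbb Z$, so $a\notin H+nG$. Every convex $H'\supsetneq H$ contains $1_H$, so $a\in H'+nG$. Hence $\sigma_n(a)=H$. It follows that $P_{n,k}\cap\sigma_n^{-1}(H)$ is empty or equals $k1_H+H+nG$. By (4), this coset is invariant under adding elements of smaller value.

Let $a\in(H^{[q']}+qG)\setminus(H+qG)$. Since $q$ divides $q'$, we have $a\in H'+qG$ for every convex $H'\supsetneq H$. Hence $\sigma_q(a)=H$. So on $\sigma_q^{-1}(H)$, the set $D_{q,q'}$ is empty or agrees with the subgroup $H^{[q']}+qG$. This subgroup contains $H+qG$, and (4) again gives the required invariance. □

A binary relation $R$ on an ordered set is *monotone* if $x'\le x$, $R(x,y)$ and $y\le y'$ together imply $R(x',y')$.

**Fact 4.3** ([18, Proposition 4.1]). *An ordered set equipped with unary predicates and monotone relations eliminates quantifiers once all its $\emptyset$-definable unary sets and monotone relations are named.*

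**Lemma 4.4.** *Let $\xi(\alpha_1,\dots,\alpha_l)$ be a formula in a language consisting of an order, finitely many unary predicates and a binary relation $R$. There is $\rho$ such that, in every ordered set on which $R$ is monotone, $\xi$ defines a union of at most $\rho$ max-closed sets.*

*Proof.* Unary conditions are max-closed. So is a monotone relation $R'$: if $R'(x,y)$ and $R'(x',y')$ with $x\ge x'$, then $R'(x,\max\{y,y'\})$. The complement of a monotone relation is monotone after exchanging the variables, so it too is max-closed. By Fact 4.3 and disjunctive normal form, in each such structure $\xi$ defines a finite union of $\emptyset$-definable max-closed sets.

For a fixed finite list of formulas, being such a decomposition of $\xi$ is a first-order condition. By compactness, finitely many lists serve for all the structures. □

### 4.2. Proof of Theorem A

**Proposition 4.5.** *For every formula $\varphi(x;y)$ of ordered groups there are $\rho,s$ such that every set $\varphi(G;b)$, in every ordered abelian group $G$, is a union of at most $\rho$ max-cells of complexity at most $s$.*

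*Proof.* Replace $\varphi$ by a formula as in Fact 4.1. No function symbol leads from an auxiliary sort to $G$, so the atomic subformulas of the main sort contain no bound variables. Splitting into cases by their truth values, we write $\varphi$ as a finite disjunction of formulas
$$\psi(x,y)\wedge\xi\big(v_1(t_1(x,y)),\dots,v_l(t_l(x,y))\big).$$
Here $\psi$ is a conjunction of main-sort literals, the $t_i$ are group terms, the $v_i$ are maps from Fact 4.1(3), and $\xi$ involves only auxiliary sorts.

Substitute $b$ for $y$. All group terms become affine maps. By Lemma 4.2, each literal in $\psi$ is a condition on one basic map, so $\psi$ defines a max-cell of bounded complexity.

Let $\Sigma$ be the disjoint union of the finitely many sorts occurring in $\xi$, with a unary predicate for each sort. Choose an order on $\Sigma$ such that $\alpha\le\beta$ implies $G_\alpha\subseteq G_\beta$. The relation $G_\alpha\subseteq G_\beta$ is then monotone. By Lemma 4.4, $\xi$ defines a union of boundedly many max-closed subsets of $\Sigma^l$. The chosen order is inclusion on each $\mathcal S_p$ and $\mathcal T_p$, so each $v_i$ is a valuation into $\Sigma$. Thus the second conjunct defines a union of boundedly many max-cells of complexity $l$. All bounds depend only on $\varphi$. □

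**Corollary 4.6.** *Theorem A holds.*

*Proof.* Apply Theorem B to the decomposition in Proposition 4.5. □

### 4.3. Proof of Theorem C

Fix a formula, a constant $C$, and the numbers $k_i$ and $|B_i|$. The assertion in Definition 1.1(2), made for all instances of the formula, is then a first-order sentence. So it suffices to treat the listed structures themselves. By Theorem B, we need only bound the complexity of the members of each definable family.

**(1)** The definable sets of $\mathcal R_c$ are finite unions of sets $cS+D$, with $S\subseteq\mathbb Z^n$ Presburger and $D\subseteq[0,c)^n$ semilinear. Indeed, such unions include the primitive relations and are closed under Boolean operations, products and projections (compare [14, Theorem 18]). The fibre of $cS+D$ over $cb+b'$, with $b$ integral and $b'$ a tuple from $[0,c)$, is $cS_b+D_{b'}$. This is an affine image of $S_b\times D_{b'}$, which has bounded complexity by Proposition 4.5 and the definition of semilinear sets.

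**(2)** If $P$ is not dense, it is cyclic and (1) applies. Suppose $P$ is dense. It suffices to show that every formula is equivalent to a Boolean combination of conditions $t>0$, $t=0$ and $t\in P$, where $t$ is a $\mathbb Q$-linear form.

We eliminate $\exists x$ from a conjunction of such conditions and conditions $t\notin P$. If an equation involves $x$, substitute for $x$. Otherwise the order conditions define an open interval in $x$. The conditions involving $P$ define a set invariant under the dense group $NP$, for some integer $N\geq1$. The two sets meet exactly when both are non-empty, so we can eliminate the quantifier from each part separately. For the order part this is elementary.

By Baur–Monk elimination for abelian structures [13, Section A.1], the other part becomes a Boolean combination of positive primitive formulas of $\langle\mathbb R,+,P\rangle$. Each has the form $Uy\in V\mathbb R^a+WP^b$, for integer matrices $U,V,W$. Multiply by an integer matrix with kernel $V\mathbb R^a$ to remove $V$, and put the resulting $W$ in Smith normal form. We obtain a conjunction of conditions $t=0$ and $t\in P$, as required.

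**(3)** Ordered abelian groups are NIP [11], and the expansion of an NIP structure by all externally definable sets eliminates quantifiers [17]. So the members of a definable family have the form $G^n\cap\varphi(G^*;b)$, for one formula $\varphi$ and an elementary extension $G^*$. Apply Proposition 4.5 in $G^*$ and restrict the basic maps to $G^n$.

For the last clause, reverse the order on the values. The relations $\le$ and $<$ are max-closed, so each comparison, and its negation, defines a max-cell of complexity $2$. □

## 5. Converse Zarankiewicz

*In this section $M$ is $\mathbb Z$ or $\mathbb R$, and 'definable' refers to a fixed expansion $\mathcal M$ of $\langle M,<,+\rangle$.*

We show that linear bounds forbid large lacunary sets in definable families. From this we deduce that definable discrete sets are eventually periodic.

### 5.1. Lacunary sets

Let $\theta>1$ and $T\subseteq M_{>0}$. A point $t\in T$ is a *$\theta$-jump* of $T$ if $T\cap(t,\theta t]=\emptyset$. We call $T$ *$\theta$-lacunary* if all its points are $\theta$-jumps. Consider the property:

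**(NL)** For every definable family of subsets of $M_{>0}$ and every rational $\theta>1$, the finite $\theta$-lacunary members have bounded size.

**Lemma 5.1.** *If (NL) fails, then some binary definable $E$ is $k$-free for some $k$, and has at least $\frac12n\log_2n$ edges on some $n$-grid whenever $n$ is a power of $2$.*

*Proof.* Let $\{T_b\}$ and $\theta$ witness the failure, and put
$$E=\{((b,x),(b,y)):T_b\text{ is }\theta\text{-lacunary and }y-x\in T_b\}.$$
If $e=t-t'>0$ with $t,t'$ in a $\theta$-lacunary set, then $e<t<e\theta/(\theta-1)$. So the number of such representations of $e$ is bounded in terms of $\theta$. Hence two distinct left vertices of $E$ have boundedly many common neighbours, and $E$ is $k$-free for some $k$.

Given $d$, take a $\theta$-lacunary $T_b$ with at least $3^d$ elements. Choose $t_1,\dots,t_d\in T_b$ so that none is a $\{0,\pm1\}$-combination of its predecessors. Their subset sums form a set $Q$ of size $2^d$. The grid $(\{b\}\times Q)^2$ contains the $d2^{d-1}$ edges of a $d$-dimensional cube. □

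*For the rest of Sections 5.1 and 5.2, assume (NL).*

**Lemma 5.2.** *Let $\theta>1$ be rational.*

1. *The members of a definable family have boundedly many $\theta$-jumps.*
2. *Suppose a definable $\Lambda\subseteq M_{>0}$ has $\ell\in\{0,\infty\}$ as a limit point. Then $\Lambda$ meets $(\lambda,\theta^2\lambda)$ for all real $\lambda>0$ sufficiently near $\ell$.*

*Proof.* (1) The sets of $\theta$-jumps lying in an interval $[a,a']$, with $a>0$, form a definable family of finite $\theta$-lacunary sets.

(2) We may assume that $\Lambda$ is closed in $M_{>0}$. The point $\max(\Lambda\cap(0,\lambda])$ tends to $\ell$ with $\lambda$, so by (1) it is eventually not a $\theta$-jump. Then $\Lambda$ meets $(\lambda,\theta\lambda]$. □

### 5.2. Gaps in definable families

A *gap* of a discrete set is the distance between two consecutive elements.

**Proposition 5.3.** *No definable family of finite subsets of $M$ has members $S_1,S_2,\dots$ with $|S_m|\to\infty$ such that either the least gap of $S_m$ tends to $\infty$, or the greatest gap of $S_m$ tends to $0$.*

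Suppose there are such members. Put $\ell=\infty$ in the first case and $\ell=0$ in the second. Let $\mathcal Q$ be the definable family of all sets $\pm(S-x)\cap M_{\ge0}$, where $S$ is in the given family and $x\in S$. Enumerate $Q\in\mathcal Q$ as $0=Q(0)<Q(1)<\cdots$. We first find one limiting pattern that occurs in $\mathcal Q$ at every scale near $\ell$.

**Lemma 5.4.** *There are reals $0=\beta_0\le\beta_1\le\cdots$, with $\beta_i\to\infty$ and $\beta_{i+1}/\beta_i\to1$, such that the following holds for all $n$ and $\varepsilon>0$. For every real $\lambda>0$ sufficiently near $\ell$, some $Q\in\mathcal Q$ has more than $n$ elements and satisfies*
$$|Q(i)/\lambda-\beta_i|<\varepsilon\qquad(0\le i\le n).$$

*Proof.* For a finite set $\{s_1<\dots<s_N\}$, put $W_u(i)=s_{i+u}-s_{i-u}$. Let $1\le u<U$, and let $I=\{a,\dots,a+U-u-1\}$ be a block of indices on which $W_U$ is defined. With $V=s_{a+U-1}-s_{a-u}$, we have
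$$W_U(i)\ge V\quad(i\in I),\qquad\sum_{i\in I}W_u(i)\le2uV,$$
because each gap is counted at most $2u$ times in the sum. Hence fewer than $4u$ indices in $I$ satisfy $W_U(i)<2W_u(i)$.

Fix positive integers $u_1<u_2<\cdots$ with $\sum_j4u_j/(u_{j+1}-u_j)<1$. Given $m$, and $N$ large enough, take an interval of $\prod_{j\le m}(u_{j+1}-u_j)$ indices on which $W_{u_{m+1}}$ is defined. For each $j\le m$, divide it into blocks of length $u_{j+1}-u_j$. By the estimate above, some index $i$ satisfies
$$W_{u_{j+1}}(i)\ge2W_{u_j}(i)\qquad\text{for all }j\le m.\tag{5}$$
Passing to a subsequence, assume that $S_m$ has such an index. Let $Q_m^+,Q_m^-\in\mathcal Q$ be the two sets based at the corresponding point, and put $w_m(u)=Q_m^+(u)+Q_m^-(u)$.

If $u\geq1$ and $w_m(u+1)>2w_m(u)$, then one of $Q_m^\pm(u)$ is a $2$-jump. By Lemma 5.2(1), the number of such $u$ is bounded independently of $m$. Pass to a subsequence along which every ratio $w_m(u+1)/w_m(u)$ converges in $[1,\infty]$. The limits are then finite for all $u$ from some $u_*\geq 1$ onwards.

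Put $\lambda_m=w_m(u_*)$, so that $\lambda_m\to\ell$. For each $u$, the numbers $Q_m^\pm(u)/\lambda_m$ are bounded. Along a further subsequence they converge, say to $\beta_u^\pm$. The sum $\beta_u^++\beta_u^-$ equals $1$ at $u_*$, and is unbounded by (5). Let $(\beta_u)$ be an unbounded one of the two sequences. If $\beta_{u+1}>\theta\beta_u>0$ for infinitely many $u$ and a fixed rational $\theta>1$, the corresponding sets $Q_m^\pm$ have unboundedly many $\theta$-jumps. So $\beta_{u+1}/\beta_u\to1$.

Now fix $n$ and $\varepsilon$. Choose open intervals $I_i\ni\beta_i$ with rational endpoints and with closures inside $(\beta_i-\varepsilon,\beta_i+\varepsilon)$. The set
$$\Lambda=\{\mu\in M_{>0}:\text{some }Q\in\mathcal Q\text{ has }Q(i)/\mu\in I_i\text{ for all }i\le n\}$$
is definable and contains $\lambda_m$ for all large $m$ in our subsequence. By Lemma 5.2(2), as $\lambda\to\ell$ we can choose $\mu\in\Lambda$ with $\mu/\lambda\to1$. A set $Q$ witnessing $\mu\in\Lambda$ is then eventually as required. □

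*Proof of Proposition 5.3.* We compare the pattern at two scales, and produce members of one definable family with arbitrarily many $2$-jumps.

**Claim.** *There is $\alpha>0$ such that $F=\{\beta_i-\alpha\beta_j:i,j\ge0\}$ is dense in $\mathbb R$.*

*Proof of Claim.* Let $U$ be an open interval and $z\in U$. The set of $\alpha>0$ for which $F$ meets $U$ is open. It is also dense. Indeed, given $\alpha_0>0$, the growth properties of $(\beta_i)$ let us choose $i(j)$ with $\beta_{i(j)}/\beta_j\to\alpha_0$, and then $(\beta_{i(j)}-z)/\beta_j\to\alpha_0$. Apply the Baire category theorem to the intervals $U$ with rational endpoints. □

Let $F_\rho$ be the finite set of those $\beta_i-\alpha\beta_j$ with $\beta_i\le\rho$ and $\alpha\beta_j\le\rho$. Fix $q\ge2$. Using density, choose successively points $z_1,\dots,z_q\in F$, positive integers $\rho_1<\dots<\rho_q$ and reals $1>\eta_1>\dots>\eta_q>0$ such that:

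- $z_j\in F_{\rho_j-1}$, and every other point of $F_{\rho_j+1}$ is at distance more than $8\eta_j$ from $z_j$;
- $z_{j+1}\ne z_j$, and the intervals $(z_j-\eta_j,z_j+\eta_j)$ are nested.

Then
$$7\eta_{j+1}<|z_j-z_q|<\eta_j\qquad(j<q).\tag{6}$$

Put $\varepsilon=\eta_q/3$, and take $n$ with $\beta_n,\alpha\beta_n>\rho_q+1$. Apply Lemma 5.4 at the scales $\lambda$ and $\alpha\lambda$, for $\lambda\in M_{>0}$ near $\ell$. We get $Q,Q'\in\mathcal Q$ and $y\in M$ with
$$|Q(i)/\lambda-\beta_i|<\varepsilon,\quad|Q'(i)/\lambda-\alpha\beta_i|<\varepsilon\quad(i\le n),\qquad|y/\lambda-z_q|<\varepsilon.$$
For the existence of $y$, note that $\ell=\infty$ if $M=\mathbb Z$. For $R\in M_{\ge0}$, define
$$\tau(R)=\min\{|a-a'-y|:a\in Q,\ a'\in Q',\ a,a'\le R\}.$$
Let $T$ be the finite set of non-zero values of $\tau$. It belongs to a definable family that does not depend on $q$.

Fix $j<q$. If $R\ge\rho_j\lambda$, the pair $(a,a')$ approximating $z_j$ is available, so $\tau(R)<2\eta_j\lambda$. If $R\le\rho_j\lambda$, only indices below $n$ occur, so $\tau(R)/\lambda$ is within $3\varepsilon=\eta_q$ of $|z-z_q|$ for some $z\in F_{\rho_j+1}$. By (6) and the choice of $\eta_j$, in this case
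$$\tau(R)>6\eta_j\lambda\ \text{ if }z\ne z_j,\qquad 6\eta_{j+1}\lambda<\tau(R)<2\eta_j\lambda\ \text{ if }z=z_j.$$
So $T$ avoids $[2\eta_j\lambda,6\eta_j\lambda]$. Taking $R=\rho_j\lambda$, we see that $T$ meets $(6\eta_{j+1}\lambda,2\eta_j\lambda)$. Its largest point in this interval is a $2$-jump. These intervals are disjoint for different $j$, so $T$ has at least $q-1$ such jumps. As $q$ was arbitrary, this contradicts Lemma 5.2(1). □

**Corollary 5.5.**

1. *The range of a bounded strictly monotone sequence is not definable.*
2. *If $S=\{s_0<s_1<\cdots\}$ is definable and unbounded, its sequence of gaps is eventually periodic.*

*Proof.* (1) If $S$ were such a range, the sets $S\cap[x,y]$ with $x,y\in S$ would contradict Proposition 5.3.

(2) For any definable family $\{O_b\}$ of subsets of $S$, there is $K$ such that each $O_b$ has at most $K$ gaps longer than $K$. This is Proposition 5.3 for the family of sets
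$$\{x\in O_b:x\le R,\ O_b\cap(x,x+\lambda]=\emptyset\}.$$
In particular, the gaps of $S$ are bounded. They take finitely many values. Otherwise, as $R$ grows, the least positive difference between two gaps of $S\cap(-\infty,R]$ would run through a sequence decreasing to $0$, against (1).

The gaps thus form an infinite word over a finite alphabet. Call a finite factor *recurrent* if it occurs infinitely often. The set of points of $S$ at which a given factor starts has the form
$$\{y\in S:(S-y)\cap[0,R]=(S-x)\cap[0,R]\},$$
and these sets form one definable family. So there is $K$ such that each recurrent factor starts in every sufficiently late closed interval of length $K$. Such intervals contain boundedly many points of $S$. Hence the number of recurrent factors of length $n$ is bounded independently of $n$.

We finish with the classical argument of Morse and Hedlund. Every recurrent factor has a recurrent extension by one letter to the right. By the bound, there is $n$ for which this extension is unique for all recurrent factors of length $n$. From some position on, all factors of length $n+1$ are recurrent. Each later letter is then determined by the preceding $n$, so the word is eventually periodic. □

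### 5.3. Proofs of Theorems D and E

**Fact 5.6** (Michaux–Villemaire [16, Theorem 5.1]). *A set $X\subseteq\mathbb N^n$ is definable in $\langle\mathbb N,+\rangle$ if every subset of $\mathbb N$ definable in $\langle\mathbb N,+,X\rangle$ is definable in $\langle\mathbb N,+\rangle$.*

*Proof of Theorem D.* (1)⇒(2) is by Theorem A, and (2)⇒(3)⇒(4) is clear. Assume (4). Lemma 5.1 gives (NL). By Corollary 5.5(2), every definable subset of $\mathbb N$ is eventually periodic, and hence Presburger. By Fact 5.6, so is every definable subset of $\mathbb N^n$. Splitting $\mathbb Z^n$ into orthants gives (1). □

An expansion of $\langle\mathbb R,<\rangle$ is *locally o-minimal* if every definable subset of $\mathbb R$ is, near each real number, a finite union of points and intervals.

**Fact 5.7.** *Let $\mathcal M$ expand $\langle\mathbb R,<,+\rangle$.*

1. (Fujita [8].) *If every closed definable subset of $\mathbb R$ is discrete or has interior, then the reduct generated by the closed definable sets, in all dimensions, is locally o-minimal.*
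2. ([20, Section 2.3].) *If $\mathcal M$ is locally o-minimal, then the expansion of $\langle\mathbb R,<,+\rangle$ by all bounded definable sets is o-minimal.*

*Proof of Theorem E.* (1)⇒(2) follows from Theorems B and C, and (2)⇒(3) is clear.

Assume (3). Lemma 5.1 gives (NL). Every compact nowhere dense definable subset of $\mathbb R$ is finite. Otherwise the lengths of its bounded complementary intervals would form a sequence decreasing to $0$, against Corollary 5.5(1). Since $\mathcal M$ is generated by closed sets, Fact 5.7(1) shows that it is locally o-minimal. If it is o-minimal, Fact 1.2 gives (1).

Suppose it is not o-minimal. Then the boundary of some definable subset of $\mathbb R$ is infinite, closed and discrete. After reflecting if necessary and truncating, we obtain a set $S$ as in Corollary 5.5(2). Its eventual periods form the definable group
$$\{p:\text{for all large }x,\ x\in S\Leftrightarrow x+p\in S\}.$$
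This group is non-trivial and discrete, so it equals $c\mathbb Z$ for some $c>0$. By Theorem D for the induced structure on $c\mathbb Z$, the definable subsets of $c\mathbb Z^n$ are the dilates by $c$ of Presburger sets. By Facts 5.7(2) and 1.2, all bounded definable sets are semilinear.

Let $X\subseteq\mathbb R^n$ be closed and definable. For $z\in c\mathbb Z^n$, put $X_z=(X-z)\cap[0,c]^n$. We claim that there are only finitely many distinct $X_z$. The non-empty compact subsets of $[0,c]^n$ form a compact space under the Hausdorff distance of the maximum norm, and the distance between $X_z$ and $X_{z'}$ is a definable function of $(z,z')$. If there were infinitely many $X_z$, the least positive distance between non-empty ones with $|z|\le R$ would decrease to $0$ as $R$ grows. This contradicts Corollary 5.5(1).

Let $D_1,\dots,D_l$ be the distinct sets $X_z$. Then
$$X=\bigcup_{i=1}^l\big(\{z\in c\mathbb Z^n:X_z=D_i\}+D_i\big),$$
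which is definable in $\mathcal R_c$. As $\mathcal M$ is generated by closed sets, (1) follows. □

## 6. Open questions

Theorem A concerns relations on powers of the group itself. Passing to a quotient can remove grids, so the next question does not follow formally from it.

**Question 6.1.** Does $Zar^\sharp(\mathcal E)$ hold for all families interpretable in an ordered abelian group?

Theorems C and E leave room for further examples involving dense and codense sets.

**Question 6.2.** Is there an expansion of $\langle\mathbb R,<,+\rangle$ in which $Zar(E)$ holds for all definable relations, but $Zar^\sharp(\mathcal E)$ fails for some definable family?
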